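# Torus quantization in closed form, with exponentially small error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cargo, Gracia-Saz and Littlejohn computed the $\hbar^2$ correction to the Einstein–Brillouin–Keller (EBK) rule for an integrable system with a stable fixed point. We give a closed formula for all the corrections, in any number of degrees of freedom, with or without a fixed point. It contains no angle variables. For analytic symbols we prove that the $k$-th correction is $O(C^kk!)$ and that the truncated rule gives the joint eigenvalues with error $O(e^{-c/\hbar})$. The estimate is uniform from the ground state up to quantum numbers of order $1/\hbar$.

## 1. Previous results and what is new

The EBK rule says that the joint eigenvalues $E$ of $N$ commuting operators on $L^2(\mathbb R^N)$ approximately satisfy $g_0(E)\in\hbar(\mathbb Z^N+\gamma/4)$. Here $g_0$ is the vector of classical actions and $\gamma$ is the vector of Maslov indices. The best results I know are the following.

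**Existence of corrections.** Some formal series $g=g_0+\hbar^2g_2+\cdots$ makes the rule accurate to $O(\hbar^\infty)$. This is due to Colin de Verdière [5] and Charbonnel [4] near regular tori. For singular tori see Vũ Ngọc [18].

**Explicit corrections.** For $N=1$, formulas at all orders are due to Colin de Verdière [6] and Gracia-Saz [9]. For $N\ge2$, Cargo, Gracia-Saz and Littlejohn [3] (see also [2]) computed the $\hbar^2$ term formally. Their formula contains derivatives of the angle variables, and they ask in [3, §4.2] whether it can be evaluated without choosing an origin for the angles. Karasev [11] gave a geometric form of this term and a recursion for the higher ones. He also uses angles, and leaves additive constants to be found from a holonomy.

**Size of the error.** For analytic symbols and $N=1$, the error is $O(e^{-c/\hbar})$. At regular energies see Duraffour [7], and Deleporte–Le Floch as reported in [19, §9]. At elliptic points see Réguer [15], and the work of Helffer–Sjöstrand and Hitrik–Zworski described in [7]. For $N\ge2$, the general results I know stop at $O(\hbar^\infty)$; compare [19, §9]. Popov's quasimodes [14] have error $\exp(-c\hbar^{-\sigma})$ with $\sigma<1$, on Diophantine tori only. The convergent normal forms of [13] concern small perturbations of linear flows on a torus.

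This paper proves two new results, for every $N$.

1. **A closed formula for the whole series $g$**, without angles or undetermined constants (Theorem 1). Its first term answers the question of [3].
2. **Factorial bounds and exponentially small error** (Theorem 2), uniformly over regular tori, elliptic tori of every dimension and the fixed point. Both estimates are optimal up to the constants.

The method draws on several known ideas: propagation over one period [5, 20, 21], flat sections of the Weyl bundle [8], the trace argument of [6], optimally truncated wave packets [10], and Dirac's ladder argument, used formally in [2]. Standard Weyl calculus is used as in [22].

## 2. Statement of the results

Write $z=(x,p)\in\mathbb R^{2N}$, $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $\{a,b\}=\nabla a\cdot J\nabla b$. The Weyl quantization of $a$ is $\hat a=\operatorname{Op}(a)$. The Moyal product is
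$$a\star b=\exp\big(\tfrac{i\hbar}2\partial_z\cdot J\partial_{z'}\big)a(z)b(z')\big|_{z'=z}.$$
For a formal series $u=\sum\hbar^ku_k$, put $u^{[n]}=\sum_{k\le n}\hbar^ku_k$.

### Hypotheses

Fix an open set $\Omega\subset\mathbb R^N$.

**(H1)** The real symbols $H^j\in S(\mathfrak m_j)$, $1\le j\le N$, with order functions $\mathfrak m_j\ge1$, have expansions $H^j\sim H_0^j+\sum_{k\ge2}\hbar^kH^j_k$. Their quantizations have self-adjoint extensions $\hat H^j$ with commuting spectral projections. For $E$ in a compact subset of $\Omega$ and $|z|$ large, $\sum_j|H^j_0(z)-E^j|/\mathfrak m_j(z)\ge c>0$.

In particular the $H^j$ star-commute as formal series.

On $\mathbb R^{2\kappa}\times T^*\mathbb T^{N-\kappa}$, where $0\le\kappa\le N$, put $I_j=(x_j^2+p_j^2)/2$ for $j\le\kappa$. For $j>\kappa$, let $I_j$ be the momentum conjugate to the angle $\theta_j$.

**(H2)** $M$ is a connected component of $H_0^{-1}(\Omega)$. There are a diffeomorphism $g_0:\Omega\to D\subset\mathbb R^N$ and a smooth symplectomorphism $Z:M\to I^{-1}(D)$ such that
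$$A:=g_0\circ H_0=I\circ Z.$$
Each of $A^1,\dots,A^\kappa$ vanishes somewhere on $M$.

The setting of [3] is $\kappa=N$. A neighbourhood of any Liouville torus has $\kappa=0$.

The flow of $A^j$ is $2\pi$-periodic. We normalize the additive constants so that $A^j=\frac1{2\pi}\oint p\cdot dx$ along its orbits. The Maslov index $\gamma_j$ is twice the winding number of its linearized flow in $\mathrm{Sp}(2N,\mathbb R)$. For $j\le\kappa$, evaluation at a zero of $A^j$ shows that the normalization is automatic and that $\gamma_j=2$. Put
$$f_0=g_0^{-1},\quad \Omega_+=H_0(M),\quad \mathcal L=\mathbb Z^N+\gamma/4,\quad \mathcal L_+=\{\nu\in\mathcal L:\nu_j>0\text{ for }j\le\kappa\}.$$

Theorem 2 also assumes analyticity.

**(A)** The $H^j$ and $H^j_k$ are holomorphic in a fixed strip $|\operatorname{Im}z|<\sigma_0$, and there
$$\Big|H^j-\sum_{k<n}\hbar^kH^j_k\Big|\le C^{n+1}n!\,\hbar^n\langle z\rangle^{L}\qquad(n\ge0,\ 0<\hbar\le1).$$

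For example, (A) holds for polynomials in $z$ and $\hbar$.

### The formula

Let $\langle a\rangle(E)$ be the mean of $a$ over the torus $M\cap H_0^{-1}(E)$ for its invariant probability measure. Let $\rho=|\det g_0'|$. For $\alpha\in\mathbb N^N$ put
$$c_\alpha(z)=(H-E)^{\star\alpha}(z)\big|_{E=H_0(z)}=O(\hbar^{|\alpha|/2}).$$
For $u$ on $\Omega_+$ and $a$ on $M$, define the formal series
$$Qu=\sum_\alpha\frac{c_\alpha}{\alpha!}\,(\partial^\alpha u)\circ H_0,\qquad Q^*a=\sum_\alpha\frac{(-\partial_E)^\alpha}{\alpha!}\big(\rho\,\langle c_\alpha a\rangle\big).\tag{1}$$
The series $Qu$ is the usual formal symbol of $u(\hat H)$ [9].

Fix $j$. Let $z_t$ be the orbit of $z\in M$ under $\dot z=J\nabla A^j$, and let $S_t=\partial z_t/\partial z$. Write $\tau_ta$ for the Taylor series of $a(z_t+S_ty)$ at $y=0$. Let $L_t$ be the Taylor polynomial of degree two of $\tau_tA^j$, and put
$$R_t=\tau_t(Qg_0^j)-L_t.$$
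Define
$$W^j(z)=\sum_{m\ge0}\frac{(i\hbar)^{-m}}{m!}\int_{[0,2\pi]^m}\exp\Big(\frac{i\hbar}2\sum_{a<b}\operatorname{sgn}(t_a-t_b)\,\partial_{y_a}\!\cdot J\partial_{y_b}\Big)\prod_{a=1}^mR_{t_a}(y_a)\Big|_{y=0}dt.\tag{2}$$

Expanding the exponential gives a sum over loopless multigraphs with $m$ vertices. By the exponential formula, $\log W^j$ is the same sum over connected graphs. We shall see that $W^j=1+O(\hbar)$, and that the coefficient of $\hbar^k$ involves finitely many graphs, each with at most $2k$ vertices. Finally, set
$$\boxed{\;g^j=g_0^j+\frac{\hbar}{2\pi i}\,\log\frac{Q^*W^j}{Q^*1}\;}\tag{3}$$

**Theorem 1.** Assume (H1) and (H2). Then (3) has the form $g=g_0+\sum_{k\ge2}\hbar^kg_k$, with $g_k$ real and smooth on $\Omega_+$.

Let $K\subset\Omega$ be compact and let $\hbar$ be small. For each $\nu\in\mathcal L_+$ with $\hbar\nu\in g_0(K)$, there is a joint eigenvalue $E_\nu\in\Omega_+$ such that, for every $n$ and uniformly in $\nu$,
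$$g^{[n]}(E_\nu)=\hbar\nu+O(\hbar^{n+1}).$$
If $M=H_0^{-1}(\Omega)$, these eigenvalues are simple, and they exhaust the joint spectrum in any fixed compact subset of the interior of $K$.

**Theorem 2.** Assume also (A). Near each point of $\Omega_+$, the $g_k$ extend holomorphically to a complex neighbourhood independent of $k$, on which
$$|g_k|\le C^{k+1}k!.$$
For every sufficiently small $\varepsilon>0$ there is $c>0$ such that, for small $\hbar$ and all $\nu$ as in Theorem 1,
$$\Big|\sum_{k\le\varepsilon/\hbar}\hbar^kg_k(E_\nu)-\hbar\nu\Big|\le e^{-c/\hbar}.$$

The truncated sum is $g_0+O(\hbar^2)$ in $C^1$, so this determines $E_\nu$ up to $O(e^{-c/\hbar})$. Section 7 writes out the first coefficients and proves optimality.

## 3. Formal identities

Give $y$ degree 1 and $\hbar$ degree 2. The Moyal product in $y$ respects this grading. Write $a_{(d)}$ for the part of degree $d$ and $a^{\le s}=\sum_{d\le s}a_{(d)}$. We allow negative powers of $\hbar$, provided the degrees are bounded below and each degree contains finitely many terms.

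Each $\tau_t$ is a homomorphism for $\star$, and $\tau_{2\pi}=\tau_0$. The series $X^l=\tau_tH^l-H_0^l(z)$ commute and have no part of degree 0. Also $c_\alpha(z_t)=X^{\star\alpha}|_{y=0}$.

**Lemma 3.** We have
$$\tau_tQu=\sum_\alpha\frac{\partial^\alpha u(H_0(z))}{\alpha!}X^{\star\alpha},\tag{4}$$
as well as $Q(uv)=Qu\star Qv$ and $\overline{Qu}=Q\bar u$. Every formal symbol on $M$ that star-commutes with all $H^l$ equals $Qw$ for a unique $w\in C^\infty(\Omega_+)[[\hbar]]$. Moreover $Q^*Qw=w\,Q^*1$.

*Proof.* For polynomial $u$, Taylor's formula shows that $Qu$ is the star-polynomial $u(H)$. The first three identities follow in that case. At a given point, each coefficient in these identities depends only on finite jets of $u$ and $v$. So they hold in general.

The leading coefficient of a symbol that commutes with all $H^l$ is invariant under the torus action. By (H2) and Whitney's theorem on even functions, it is a smooth function of $H_0$. Subtracting $Q$ of this function and iterating gives $w$.

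The image of $dz$ under $H_0|_M$ is $(2\pi)^N\rho\,dE$. Let $u$ have compact support in the interior of $\Omega_+$. Integration by parts gives $\int a\,Qu\,dz=(2\pi)^N\int u\,Q^*a\,dE$. Also
$$\int Qw\cdot Qu\,dz=\int Qw\star Qu\,dz=\int Q(wu)\,dz.$$
Hence $\int u\,Q^*Qw=\int uw\,Q^*1$ for all such $u$. ∎

Since $H_1=0$ and $\{H_0^l,H_0^{l'}\}=0$, we have $Qu=u\circ H_0+O(\hbar^2)$. Thus $R_t$ is real and has only terms of degree at least 3. The equation
$$i\hbar\dot V=R_t\star V,\qquad V(0)=1,$$
therefore has the unique solution
$$V(t)=\sum_{m\ge0}(i\hbar)^{-m}\int_{t>t_1>\dots>t_m>0}R_{t_1}\star\dots\star R_{t_m}\,dt_1\cdots dt_m.\tag{5}$$
The $m$-th term has degree at least $m$. Writing out the Moyal products and symmetrizing in the times gives $W^j=V(2\pi)|_{y=0}$. This proves the assertions made after (2).

**Lemma 4.** Put $w^j=\exp\big(2\pi i(g^j-g_0^j)/\hbar\big)$. Then
$$V(2\pi)=\tau_0W^j,\qquad W^j=Qw^j,$$
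and $g^j$ is real.

*Proof.* We drop the index $j$. If $b$ is a polynomial of degree at most two, then $[a,b]_\star=i\hbar\{a,b\}$.

For $\xi\in\mathbb R^{2N}$, let $\mathcal D=\xi\cdot\partial_z-\xi\cdot\partial_y$. This is a derivation of $\star$. Define the quadratic form $\Xi_t$ by
$$J\nabla\Xi_t(y)=S_t^{-1}(\xi\cdot\partial_zS_t)\,y.$$
Then $\Xi_0=\Xi_{2\pi}=0$. The chain rule gives $\mathcal D\tau_ta=\{\tau_ta,\Xi_t\}$. Taking $a=A$ and comparing degrees,
$$\mathcal DL_t=\{L_t,\Xi_t\}+\xi\cdot\partial_y(\tau_tA)_{(3)}.$$
Differentiating $\dot S_t=JA''(z_t)S_t$ in $z$ gives
$$\partial_t\big(S_t^{-1}\xi\cdot\partial_zS_t\big)=JS_t^TA'''(z_t)[S_t\xi]\,S_t,$$
that is, $\dot\Xi_t=\xi\cdot\partial_y(\tau_tA)_{(3)}$. Hence
$$\mathcal DR_t=\{R_t,\Xi_t\}-\dot\Xi_t.$$
It follows that $Y=i\hbar\,\mathcal DV+\Xi_t\star V$ satisfies $i\hbar\dot Y=R_t\star Y$ and $Y(0)=0$. So $Y=0$. In particular $\mathcal DV(2\pi)=0$ for every $\xi$, which says that $V(2\pi)=\tau_0W$.

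The chain rule also gives $\partial_t\tau_ta=\{\tau_ta,L_t\}$. Since $H^l$ commutes with $Qg_0$, we get $i\hbar\,\partial_t\tau_tH^l=[R_t,\tau_tH^l]_\star$. Thus $\tau_tH^l\star V(t)$ and $V(t)\star\tau_0H^l$ solve the same initial value problem. At $t=2\pi$ this shows that $W$ commutes with $H^l$. By Lemma 3, $W=Qw$ with $w=Q^*W/Q^*1$, which is the stated $w$.

Since $R_t$ is real, $\bar V\star V=1$. Hence $\bar ww=1$, so $g$ is real. ∎

This proves the first assertion of Theorem 1.

## 4. Factorial bounds

Let $\mathcal A_d$ be the span of the monomials $\hbar^ky^\alpha$ with $k\ge0$ and $2k+|\alpha|=d$. For $a\in\mathcal A_d$, let $|a|$ be the infimum of $\sum|a_\mu|$ over all representations
$$a=\sum a_\mu\,y_{\mu_1}\star\dots\star y_{\mu_d}.$$
Then
$$|a\star b|\le|a||b|,\qquad|y^\alpha|\le1,\qquad|\hbar^k|\le2^k/k!.\tag{6}$$
Indeed, $y^\alpha$ is an average of star-words. For the last bound, the classical identity $\operatorname{ad}_{p_1}^k(x_1^k)=(-i\hbar)^kk!$ writes $(-i\hbar)^kk!$ as a signed sum of $2^k$ words.

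Let $\mathcal F_s$ be the span of the semiclassical Hermite functions of total level at most $s$, and let $\varphi_0$ be the ground state. For numerical $\hbar>0$, $a\in\mathcal A_d$ and $v\in\mathcal F_s$,
$$|a(0)|\le|a|\,\hbar^{d/2}\sqrt{d!},\qquad\hat av\in\mathcal F_{s+d},\qquad\|\hat av\|\le|a|\,(2\hbar)^{d/2}\sqrt{\tfrac{(s+d)!}{s!}}\,\|v\|.\tag{7}$$
The first bound holds because the value of a word at 0 is a sum over at most $(d-1)!!\le\sqrt{d!}$ pairings, each of modulus at most $(\hbar/2)^{d/2}$. The rest follows because $\hat y_\mu:\mathcal F_s\to\mathcal F_{s+1}$ has norm at most $\sqrt{2\hbar(s+1)}$.

Assume (A) for the rest of this section. Letting $\hbar\to0$ in (A) gives $|H_k|\le C^{k+1}k!\langle z\rangle^L$. The first part of the next lemma is a form of Vey's theorem [17]; see also [16].

**Lemma 5.** Let $E_*\in\Omega_+$, and let $O$ be a complex neighbourhood of the torus over $E_*$. There is a complex neighbourhood $O'$ of $E_*$ to which $g_0|_{\Omega_+}$ extends holomorphically. It can be chosen so that, for every bounded holomorphic $a$ on $O$, the mean $\langle a\rangle$ extends holomorphically to $O'$ with $|\langle a\rangle|\le\sup_O|a|$.

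*Proof.* Fix $z_*$ on the torus. Let $\Psi^T$, $T\in\mathbb R^N$, be the joint flow of $H_0$. The function $T(z)=2\pi\,dg_0^j(H_0(z))$ is a smooth solution of the analytic equation $\Psi^{T(z)}(z)=z$.

Artin's theorem [1] says that a formal solution of an analytic system can be approximated to any order by a convergent one. So there is an analytic solution $\tilde T$ with $\tilde T(z_*)=T(z_*)$. On the dense set where the torus action is free, $\tilde T-T$ lies in the lattice spanned by the vectors $2\pi\,dg_0^l(H_0(z))$. Nonzero lattice vectors stay away from 0, so $\tilde T=T$ near $z_*$. Thus $dA^j=T\cdot dH_0/2\pi$ is analytic, and so is the torus action.

After relabelling, let $1,\dots,s$ be the indices $l\le\kappa$ with $A^l(z_*)=0$. The corresponding subtorus $\mathbb T^s$ fixes $z_*$. By (H2) there are smooth coordinates near $z_*$ consisting of $\zeta_l\in\mathbb C$ with $|\zeta_l|^2=A^l$ for $l\le s$, and action-angle pairs $(A^l,\theta_l)$ for $l>s$.

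Replace $\zeta_l$ and $\theta_l$ by their linear Taylor polynomials, and average these over $\mathbb T^s$ against their characters. This gives analytic coordinates with the same differentials at $z_*$, in which $\mathbb T^s$ rotates the $\zeta_l$ and fixes the rest.

Complexify the slice $\{\theta=\theta(z_*)\}$ to a small polydisc. By its Taylor expansion, an invariant holomorphic function there is a holomorphic function of
$$q=(\zeta_1\bar\zeta_1,\dots,\zeta_s\bar\zeta_s,A^{s+1},\dots,A^N)$$
on a polydisc, with the same supremum. In particular $A=G(q)$ and $H_0=\tilde G(q)$. At the base point $dG$ is the identity and $d\tilde G=df_0$ is invertible. The real slice is transverse to the orbit of $z_*$, so it meets all nearby tori. Hence $G\circ\tilde G^{-1}$ extends $g_0$.

The torus average of $a$ is invariant, holomorphic and bounded by $\sup_O|a|$ on a polydisc depending only on $O$. Writing it as a function of $q=\tilde G^{-1}(E)$ finishes the proof. ∎

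**Proof of the bound on $g_k$.** Let $z$ range over a small complex neighbourhood of the torus over $E_*$. The constant $C$ may increase from line to line.

Cauchy's estimates and (6) give $|X^l_{(d)}|\le C^d$. Since $d$ has at most $2^d$ compositions,
$$|(X^{\star\alpha})_{(d)}|\le C^d\quad\text{for all }\alpha.\tag{8}$$
By (7), the coefficient of $\hbar^k$ in $c_\alpha$ is at most $C^kk!$. It vanishes unless $|\alpha|\le2k$. By Lemma 5 and Cauchy's estimates, the coefficient of $\hbar^k$ in $Qg_0^j$ is then at most $C^{k+1}k!$. Applying (6) again gives $|(R_t)_{(d)}|\le C^d$.

By (5), $V_{(d)}=\sum_{m\le d}(i\hbar)^{-m}V_{d,m}$, where $V_{d,m}\in\mathcal A_{d+2m}$ and $|V_{d,m}|\le C^d/m!$ for $0\le t\le2\pi$. Use (7) and the inequality $(d+2m)!\le3^{d+2m}d!\,m!^2$ to obtain
$$|V_{(d)}|_{y=0}|\le C^d\hbar^{d/2}\sqrt{d!},\qquad \|\hat V_{(d)}\varphi_0\|\le C^d\hbar^{d/2}\sqrt{d!},\qquad\hat V_{(d)}\varphi_0\in\mathcal F_{3d}.\tag{9}$$
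Taking $d=2k$ gives $|W^j_k|\le C^kk!$.

The coefficient of $\hbar^k$ in $Q^*W^j$ or $Q^*1$ involves only $|\alpha|\le2k$. By Lemma 5 and Cauchy's estimates, each operator $\partial_E^\alpha/\alpha!$ costs at most $C^k$. Since $k_1!k_2!\le(k_1+k_2)!$, both $Q^*W^j/\rho$ and $Q^*1/\rho$ have the form $1+b$, with $b_0=0$ and $|b_k|\le C^kk!$ near $E_*$.

The coefficient of $\hbar^k$ in $b^m$ is at most $(2C)^kk!$, and it vanishes for $m>k$. So $\log(1+b)$ obeys the same kind of bound. By (3), $|g_k|\le C^{k+1}k!$, and likewise $|w_k^j|\le C^{k+1}k!$. ∎

## 5. Eigenvalues satisfy the rule

Let $T_z=\exp\big(i(p\cdot\hat x-x\cdot\hat p)/\hbar\big)$ and $\varphi_z=T_z\varphi_0$. Fix $j$, let $\hat S_t$ be the continuous metaplectic lift of $S_t$ with $\hat S_0=1$, and put
$$U_t=e^{i\vartheta_t/\hbar}T_{z_t}\hat S_t,\qquad\vartheta_t=\int_0^t\Big(\tfrac12(p\cdot\dot x-x\cdot\dot p)-A^j\Big)dt'.$$
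The standard formulas for quadratic Hamiltonians [12] give
$$U_t^*\hat aU_t=\operatorname{Op}\big(a(z_t+S_t\,\cdot)\big),\qquad i\hbar\dot U_t=U_t\hat L_t,\qquad U_{2\pi}=e^{-i\pi\gamma_j/2}U_0.\tag{10}$$
The last identity uses our normalization of $A^j$, which gives $\vartheta_{2\pi}=0$.

In this section $z$ ranges over a compact invariant set $M'\subset M$, and $0\le t\le2\pi$. We take parameters
$$n\ge2,\qquad\sqrt{n\hbar}\le r\le r_0,$$
with $r_0\le1/2$ small, depending on $M'$. We treat two cases together.

- **Analytic case.** Under (A), all constants are independent of $n$. We use the holomorphic extensions of the $g_k$.
- **Smooth case.** Without (A), $n$ is fixed and constants may depend on it. Symbol bounds replace Cauchy's estimates, and (8) and (9) hold for the finitely many degrees needed. We fix real smooth extensions of the $g_k$ to $\Omega$.

By (7), $\|\hat av\|\le|a|(6r)^d\|v\|$ for $a\in\mathcal A_d$, $d\le4n$ and $v\in\mathcal F_{9n}$. Also $\hbar^kk!\le(2r)^{2k}$ for $k\le4n$.

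**Lemma 6.** For $s\le3n$ and $v\in\mathcal F_{9n}$,
$$\big\|U_t^*\hat H^lU_tv-\operatorname{Op}\big((\tau_tH^l)^{\le s}\big)v\big\|\le(Cr)^{s+1}\|v\|.$$

*Proof.* Let $a$ be holomorphic in a fixed strip with $|a|\le B\langle y\rangle^L$. The weighted Calderón–Vaillancourt theorem gives
$$\|\hat av'\|\le CB\,\|(1+\hat x^2+\hat p^2)^Lv'\|\le C'B\|v'\|\qquad(v'\in\mathcal F_{13n}),\tag{11}$$
because $n\hbar\le1$.

For $1\le e\le4n$, the Taylor remainder of $a$ of order $e$ is $\sum_{|\alpha|=e}a_\alpha y^\alpha$, where
$$a_\alpha(y)=\frac e{\alpha!}\int_0^1(1-\theta)^{e-1}\partial^\alpha a(\theta y)\,d\theta.$$
On a smaller strip, $|a_\alpha|\le BC^e\langle y\rangle^L$. Expanding the identity $b\star e^{\xi\cdot y}=e^{\xi\cdot y}e^{-(i\hbar/2)\xi\cdot J\partial}b$ in $\xi$ gives
$$a_\alpha y^\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta\Big(\big(\tfrac{i\hbar}2J\partial\big)^\beta a_\alpha\Big)\star y^{\alpha-\beta}.$$
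By (11) and Cauchy's estimates,
$$\|\operatorname{Op}(a_\alpha y^\alpha)v\|\le BC^e\sum_{\beta\le\alpha}\binom\alpha\beta\hbar^{|\beta|}\beta!\,r^{e-|\beta|}\|v\|\le B(C'r)^e\|v\|.$$
The whole remainder obeys the same bound with a larger constant.

Apply this to $a=\hbar^kH^l_k(z_t+S_t\,\cdot)$ for $2k\le s$, with $e=s+1-2k$ and $B=C(Cr)^{2k}$. Apply (11) and (A) to the remaining term $H^l-\sum_{2k\le s}\hbar^kH^l_k$. Summing proves the lemma. ∎

Now let $\psi$ be a unit joint eigenfunction with eigenvalue $E$ in a compact subset of $\Omega$. Put
$$\lambda_t(v)=\langle\psi,U_tv\rangle,\qquad\delta=E-H_0(z),$$
with $\lambda_t$ linear in $v$. Lemma 6 gives
$$\big|\lambda_t\big(\operatorname{Op}((X^l)^{\le s})v\big)-\delta_l\lambda_t(v)\big|\le(Cr)^{s+1}\|v\|.\tag{12}$$
For fixed $s\ge2$, apply (12) $s$ times, with $n=s^2$ and $r=\sqrt{n\hbar}$. Since $X^l$ has no part of degree 0, each application gains a factor $\sqrt\hbar$. Thus
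$$|\delta|^s\,|\langle\psi,\varphi_z\rangle|\le C_s\hbar^{s/2}.\tag{13}$$

**Lemma 7.** Suppose $|\delta|\le r$. Let $u$ be $g_0^j$ or $w^j$. For $s\le3n$ and $v\in\mathcal F_{6n}$,
$$\big|\lambda_t\big(\operatorname{Op}((\tau_tQu)^{\le s})v\big)-u^{[\lfloor s/2\rfloor]}(E)\,\lambda_t(v)\big|\le(Cr)^{s+1}\|v\|.$$

*Proof.* Let $\|v\|=1$, and put
$$\epsilon_\alpha=\lambda_t\big(\operatorname{Op}((X^{\star\alpha})^{\le s})v\big)-\delta^\alpha\lambda_t(v).$$
We have $(X^l\star X^{\star\alpha})^{\le s}=\sum_{d\le s}(X^l)^{\le s-d}\star(X^{\star\alpha})_{(d)}$. So (8) and (12) give
$$|\epsilon_{\alpha+e_l}|\le|\delta||\epsilon_\alpha|+(s+1)(Cr)^{s+1}.$$
Since $\epsilon_0=0$ and $|\delta|\le1/2$, we get $|\epsilon_\alpha|\le(C'r)^{s+1}$ for all $\alpha$.

Put $u_{k\alpha}=\partial^\alpha u_k(H_0(z))/\alpha!$. By (4),
$$(\tau_tQu)^{\le s}=\sum_{2k+|\alpha|\le s}\hbar^ku_{k\alpha}\,(X^{\star\alpha})^{\le s-2k}.$$
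By Section 4, $\hbar^k|u_{k\alpha}|\le C^{|\alpha|+1}(Cr)^{2k}$. Apply the bound on $\epsilon_\alpha$ with $s-2k$ in place of $s$. This replaces the operator by the scalar $\sum_{2k+|\alpha|\le s}\hbar^ku_{k\alpha}\delta^\alpha$, with total error $(Cr)^{s+1}$. By Taylor's formula for each $u_k$, this scalar differs from $u^{[\lfloor s/2\rfloor]}(E)$ by at most $(Cr)^{s+1}$. ∎

**Proposition 8.** Fix $a\in C_c^\infty(M)$ and $L'>0$. Suppose $\|\hat a\psi\|\ge\hbar^{L'}$. Then for every $n$,
$$\operatorname{dist}\big(g^{[n]}(E),\hbar\mathcal L\big)=O(\hbar^{n+1}).$$
Under (A), if $E\in\Omega_+$ and $n=\lfloor\varepsilon/\hbar\rfloor$ with $\varepsilon$ small, the distance is $O(e^{-c/\hbar})$. Both bounds are uniform in $\psi$.

*Proof.* Let $M'$ be a compact invariant neighbourhood of $\operatorname{supp}a$. Outside $M'$ we have $\|\hat a\varphi_z\|=O(\hbar^\infty\langle z\rangle^{-\infty})$. Since
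$$\psi=(2\pi\hbar)^{-N}\int\langle\varphi_z,\psi\rangle\varphi_z\,dz,$$
some $z\in M'$ satisfies $|\langle\psi,\varphi_z\rangle|\ge c\hbar^{L'+N}$. By (13), $|\delta|\le\hbar^{1/4}$ at this point when $\hbar$ is small. Take $r\ge\hbar^{1/4}$.

Put $v_d(t)=\hat V_{(d)}(t)\varphi_0$ and
$$F(t)=\sum_{d\le2n}\lambda_t(v_d(t)).$$
Then $F(0)=\langle\psi,\varphi_z\rangle$. By (9), $v_d\in\mathcal F_{6n}$ and $\|v_d\|\le(Cr)^d$ for $d\le2n$. The equation for $V$, together with (10) and Lemma 7, gives
$$i\hbar\dot F=\sum_{d\le2n}\lambda_t\Big(\operatorname{Op}\big((\tau_tQg_0^j)^{\le2n+2-d}\big)v_d\Big)=g_0^j(E)\,F+O\big((Cr)^{2n+3}\big).$$
Since $g_0^j(E)$ is real,
$$F(2\pi)=e^{-2\pi ig_0^j(E)/\hbar}F(0)+O\big(\hbar^{-1}(Cr)^{2n+3}\big).$$
On the other hand, $V(2\pi)=\tau_0Qw^j$ by Lemma 4. So (10) and Lemma 7 give
$$F(2\pi)=e^{-i\pi\gamma_j/2}\,(w^j)^{[n]}(E)\,F(0)+O\big((Cr)^{2n+1}\big).$$

For small $\hbar$ and $r$ we also have
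$$(w^j)^{[n]}=\exp\Big(2\pi i\sum_{k=1}^n\hbar^kg^j_{k+1}\Big)+O\big((Cn\hbar)^{n+1}\big).$$
Indeed, the exponential is bounded on a complex disc $|\hbar|\le1/(Cn)$, and $(w^j)^{[n]}$ is its Taylor polynomial.

Compare the two expressions for $F(2\pi)$ and divide by $F(0)$. Doing this for every $j$ yields
$$\operatorname{dist}\big(g^{[n+1]}(E),\hbar\mathcal L\big)\le\hbar^{-L'-N}(Cr)^{2n+1}.$$
For the first assertion, take $r=\hbar^{1/4}$ and $n$ arbitrarily large but fixed, then discard the extra terms. For the second, take $n=\lfloor\varepsilon/\hbar\rfloor$ and $r=\sqrt\varepsilon$ with $Cr<1$. The extra term $\hbar^{n+1}g_{n+1}$ is then exponentially small too. ∎

## 6. Each lattice point gives one eigenvalue

Choose a compact $K'\subset\Omega$ with $K$ in its interior, and a real $\chi\in C_c^\infty(\Omega)$ equal to 1 near $K'$. For $u\in C_c^\infty(\Omega)$, write $u_M=1_M\cdot u\circ H_0\in C_c^\infty(M)$.

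**Step 1: discreteness.** For $E\in K'$, (H1) lets us write $1-\chi\circ H_0=\sum_lb_l\,(H_0^l-E^l)$ with $b_l$ bounded in $S(1/\mathfrak m_l)$. Hence
$$1=\operatorname{Op}(\chi\circ H_0)+\sum_l\hat b_l(\hat H^l-E^l)+O(\hbar).\tag{14}$$
On the spectral subspace of a small fixed ball about $E$, this gives $\|\psi\|\le2\|\operatorname{Op}(\chi\circ H_0)\psi\|$. The squared Hilbert–Schmidt norm of this operator is $O(\hbar^{-N})$. So the spectral subspace of $K'$ has dimension $O(\hbar^{-N})$.

For $\nu\in\mathcal L$, let $\mathcal E_\nu$ be the spectral subspace of
$$\{E:|g_0(E)-\hbar\nu|\le C_1\hbar^2\},\qquad C_1=1+\sup_{K'}|g_2|.$$
Call a unit eigenfunction with eigenvalue in $K'$ *stray* if it lies in no $\mathcal E_\nu$. By Proposition 8, stray eigenfunctions satisfy $\hat a\psi=O(\hbar^\infty)$ uniformly, for each $a\in C_c^\infty(M)$.

Below, $f_0(\hbar\nu)$ stays in a compact subset of the interior of $K'$.

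**Step 2: functions of $H_0$ on $\mathcal E_\nu$.** Let $\psi\in\mathcal E_\nu$ be a unit vector and $E=f_0(\hbar\nu)$. Then $(\hat H^l-E^l)\psi=O(\hbar^2)$. For $u\in C_c^\infty(\Omega)$, write
$$u(E')-u(E)\chi(E')=\sum_ls_l(E')(E'^l-E^l),\qquad s_l\in C_c^\infty(\Omega).$$
For $\zeta\in C^\infty(M)$, the composition formula gives
$$\operatorname{Op}(\zeta u_M)\psi=u(E)\operatorname{Op}(\zeta\chi_M)\psi+O(\hbar).\tag{15}$$
When $\zeta=1$ the error is $O(\hbar^2)$, because $\{(s_l)_M,H_0^l\}=0$.

**Step 3: ladder operators.** In the coordinates $Z$, let $\zeta_j=(x_j-ip_j)/\sqrt2$ for $j\le\kappa$, and $\zeta_j=e^{i\theta_j}$ for $j>\kappa$. Let $\zeta$ be $1$, $\zeta_j$ or $\bar\zeta_j$, and correspondingly let $\mu$ be $0$, $e_j$ or $-e_j$. Then $\{\zeta,A^l\}=i\mu_l\zeta$. For $b=\zeta\chi_M$,
$$[\hat H^l,\hat b]=\hbar\operatorname{Op}\big(b\;\mu\cdot\nabla f_0^l(A)\big)+O(\hbar^3).$$
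With (15), this gives
$$\big(\hat H^l-f_0^l(\hbar(\nu+\mu))\big)\hat b\psi=O(\hbar^2).$$
So the spectral component of $\hat b\psi$ at distance at least $c\hbar$ from $f_0(\hbar(\nu+\mu))$ is $O(\hbar)$. Its component along the stray eigenfunctions is $O(\hbar^\infty)$, by Step 1 applied to $\bar b$. Hence $\hat b\psi$ lies within $O(\hbar)$ of $\mathcal E_{\nu+\mu}$.

Take $\zeta=1$. Then $\hat\chi_M$ preserves $\mathcal E_\nu$ up to $O(\hbar)$, and $\hat\chi_M^2\psi=\hat\chi_M\psi+O(\hbar)$ by (15). So the compression of $\hat\chi_M$ to $\mathcal E_\nu$ has all its eigenvalues within $O(\hbar)$ of 0 or 1. Let $\mathcal E'_\nu$ be the span of its eigenvectors with eigenvalue near 1. On $\mathcal E_\nu$, the operator $\hat\chi_M$ equals the projection onto $\mathcal E_\nu'$ up to $O(\hbar)$.

For each $\zeta$, (15) gives $\hat\chi_M\hat b\psi=\hat b\psi+O(\hbar)$. Therefore
$$\operatorname{dist}(\hat b\psi,\mathcal E'_{\nu+\mu})=O(\hbar).\tag{16}$$

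Now let $\mu=\pm e_j$ and let $\psi\in\mathcal E'_\nu$ be a unit vector. In
$$\bar b\star b=|b|^2+\tfrac{i\hbar}2\{\bar b,b\}+O(\hbar^2),$$
both coefficients have the form $u_M$. Near $K'$ these two terms are represented by $g_0^j\pm\hbar/2$ if $j\le\kappa$, and by 1 if $j>\kappa$. By (15) with $\zeta=1$,
$$\|\hat b\psi\|^2=\begin{cases}\hbar(\nu_j\pm\frac12)(1+O(\hbar))+O(\hbar^2),&j\le\kappa,\\1+O(\hbar),&j>\kappa.\end{cases}$$

If $\nu\notin\mathcal L_+$, this is negative for some $\mu=-e_j$. So $\mathcal E_\nu'=0$ in that case.

If $\nu$ and $\nu+\mu$ both lie in $\mathcal L_+$, then $\|\hat b\psi\|\ge\sqrt{\hbar/2}$. By (16), $\hat b$ followed by projection injects $\mathcal E'_\nu$ into $\mathcal E'_{\nu+\mu}$. By symmetry the two spaces have the same dimension.

**Step 4: the dimension is one.** Cover $g_0(K\cap\Omega_+)$ by finitely many open coordinate boxes $B$, centred in that set, with $\bar B$ in the interior of $g_0(K')$. By Step 3, $\dim\mathcal E'_\nu$ has a common value $d$ for all $\nu\in\mathcal L_+$ with $\hbar\nu\in B$.

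Choose $0\le u\in C_c^\infty(f_0(B))$ with $\mathcal I=\int_{\Omega_+}u\rho\,dE>0$. Steps 1 and 3 give
$$\operatorname{tr}\big(\hat\chi_Mu(\hat H)\big)=d\sum_{\nu\in\mathcal L_+}u(f_0(\hbar\nu))+O(\hbar^{1-N}),$$
and the Riemann sum is $\hbar^{-N}(\mathcal I+o(1))$.

On the other hand, $\hat\chi_M$ differs from the anti-Wick quantization of $\chi_M$ by $O(\hbar)$ in norm. So the same trace is
$$(2\pi\hbar)^{-N}\int\chi_M(z)\,\langle\varphi_z,u(\hat H)\varphi_z\rangle\,dz+O(\hbar^{1-N}).$$
Since $(\hat H^l-H_0^l(z))\varphi_z=O(\sqrt\hbar)$, the inner product tends to $u(H_0(z))$ uniformly on $\operatorname{supp}\chi_M$. The trace is thus $\hbar^{-N}(\mathcal I+o(1))$. Hence $d=1$ for small $\hbar$.

**End of the proofs of Theorems 1 and 2.** Let $\nu\in\mathcal L_+$ with $\hbar\nu\in g_0(K)$. Since $\mathcal E'_\nu\ne0$ and $\dim\mathcal E_\nu=O(\hbar^{-N})$, some unit eigenfunction in $\mathcal E_\nu$ satisfies $\|\hat\chi_M\psi\|\ge\hbar^N$. Let $E_\nu$ be its eigenvalue. It lies in $\Omega_+$, because $g_0(E_\nu)=\hbar\nu+O(\hbar^2)$. Proposition 8 now gives the estimates of both theorems.

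If $M=H_0^{-1}(\Omega)$, then (14) gives $\hat\chi_M\psi=\psi+O(\hbar)$. This holds for unit vectors of $\mathcal E_\nu$ and for unit eigenfunctions with eigenvalue in $K'$. So $\mathcal E_\nu=\mathcal E'_\nu$ and there are no stray eigenfunctions. This proves simplicity and completeness. ∎

## 7. The first coefficients, and optimality

### The first coefficients

Expanding (1) gives the known formula $Qu=u\circ H_0+\hbar^2Q_2u+O(\hbar^3)$ [3, 9], where
$$Q_2u=u_{,a}H_2^a-\tfrac1{16}u_{,ab}\{H_0^a,H_0^b\}_2-\tfrac1{24}u_{,abc}\,\nabla^2H_0^a(J\nabla H_0^b,J\nabla H_0^c).$$
Here commas denote derivatives, repeated indices are summed, and $\{f,h\}_2=f_{,ab}J^{aa'}J^{bb'}h_{,a'b'}$.

By Lemma 4, $W^j=Qw^j$. Taking logarithms,
$$\frac{\log W^j}{2\pi i}=\big(\hbar g_2^j+\hbar^2g_3^j+\hbar^3g_4^j\big)\circ H_0+\hbar^3Q_2g_2^j+O(\hbar^4).$$
So $g_2$, $g_3$ and $g_4$ can be read off from the connected graphs of (2), with no torus average.

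Only $m=1$ and $m=2$ contribute to the coefficient of $\hbar$ in (2). For **any** point $z$ of the torus with energy $E$, they give
$$g_2^j(E)=-\frac1{2\pi}\int_0^{2\pi}(Q_2g_0^j)(z_t)\,dt+\frac1{96\pi}\iint_{0<s<t<2\pi}\Theta(t,s)\,ds\,dt,\tag{17}$$
where
$$\Theta(t,s)=A^j_{,abc}(z_t)\,G^{aa'}G^{bb'}G^{cc'}A^j_{,a'b'c'}(z_s),\qquad G=S_tJS_s^T.$$
The double integral replaces the angle-dependent diagram of [3]. It needs only the action, one orbit and the linearized flow along that orbit. This answers the question in [3, §4.2].

As a check, take $H=\frac12(x^2+p^2)+\epsilon x^3$ near $z=0$. Then $g_0=E+\frac{15}4\epsilon^2E^2+\cdots$, so $Q_2g_0=-\frac{15}{16}\epsilon^2$ at $z=0$. Also $\Theta=-36\epsilon^2\sin^3(t-s)$. Formula (17) gives
$$g_2(0)=\tfrac{15}{16}\epsilon^2-\tfrac12\epsilon^2=\tfrac7{16}\epsilon^2.$$
This agrees with the textbook expansion $E_\nu=\hbar\nu-\epsilon^2\hbar^2\big(\frac{15}4\nu^2+\frac7{16}\big)+\cdots$.

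### Optimality

**Proposition 9.** In Theorem 2, $k!$ cannot be replaced by $k!^\sigma$ with $0\le\sigma<1$. No rule depending only on the formal symbols can have error $o(e^{-1/\hbar})$ for all systems satisfying the hypotheses.

*Proof.* Products reduce the first claim to $N=1$. Take $H=I/(1+I)$ with $I=(x^2+p^2)/2$. It satisfies all the hypotheses with $\Omega=(-\infty,1)$. The Gaussian $\varphi_0$ is an eigenfunction, with eigenvalue
$$\frac2\hbar\int_0^\infty\frac I{1+I}e^{-2I/\hbar}\,dI\sim\sum_{k\ge1}(-1)^{k-1}k!\,(\hbar/2)^k.$$
By Theorem 1 this series is the formal solution of $g(E)=\hbar/2$. By Lagrange inversion it equals
$$\sum_{m\ge1}\frac1{m!}\,\partial^{m-1}\big(f_0'\,\phi^m\big)(0),\qquad\phi=\frac\hbar2-\sum_{k\ge2}\hbar^kg_k\circ f_0.$$
Suppose $|g_k|\le C^{k+1}k!^\sigma$ on a complex neighbourhood of 0. Then the coefficient of $\hbar^k$ in $\phi^m$ is at most $C'^kk!^\sigma$, and it vanishes for $m>k$. Cauchy's estimates give $2^{-k}k!\le C''^kk!^\sigma$ for all $k$, which is false.

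For the second claim, add the constant $e^{-1/\hbar}$ to $H^1$. This preserves the hypotheses, since $e^{-1/\hbar}\le n!\hbar^n$. It leaves the formal symbols unchanged and shifts the spectrum by $e^{-1/\hbar}$. ∎
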